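\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}

\title{Linearly growing coindex sequence via an explicit map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p$, the group $\Z/p\Z$ acts freely on the $p$-periodic points of a dynamical system without fixed points. Shi and Tsukamoto exhibited a system for which the coindex of this action tends to infinity with $p$. We give a short elementary proof of their theorem, by writing down an equivariant map from a sphere to the set of $p$-periodic points. The proof gives the lower bound $(p-4)/3$, and so it also answers their question of whether linear growth can occur.
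\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on $\Z_p$-index}

Fix a prime $p$ and write $\Z_p=\Z/p\Z$. Index and coindex compare a free action of $\Z_p$ with standard actions on highly connected complexes. They were brought into topological dynamics by Tsukamoto, Tsutaya and Yoshinaga \cite{TTY20}. The aim of this note is to give a direct proof of a subsequent theorem of Shi and Tsukamoto \cite{ST21}.

Our conventions are those of \cite{Mat03, ST21}. A \textbf{free $\Z_p$-space} is a topological space $X$ with a homeomorphism $T$ that has no fixed point and satisfies $T^p=\mathrm{id}$. We call it an \textbf{$E_n\Z_p$-space} if moreover $X$ is a finite, $n$-dimensional, $(n-1)$-connected simplicial complex and $T$ is simplicial.

The \textbf{coindex} $\coind_p X$ is the largest $n$ for which an $E_n\Z_p$-space admits an equivariant continuous map to $X$. The \textbf{index} $\ind_p X$ is the least $n$ for which $X$ admits such a map to an $E_n\Z_p$-space. The choice of $E_n\Z_p$-space does not matter, and $\coind_p X\le \ind_p X$; see \cite[Lemma 6.2.2 and Theorem 6.2.5]{Mat03}.

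\subsection{Background on dynamical systems}

By a \textbf{dynamical system} we mean a homeomorphism $T$ of a compact metrizable space $X$. If $T$ has no fixed point, then
\[
P_p(X):=\{x\in X: T^px=x\}
\]
is a free $\Z_p$-space for every prime $p$. Its index cannot grow faster than linearly.

\begin{thm}[\cite{TTY20}, Theorem 1.2]\label{thm:upper}
For each dynamical system $(X,T)$ without fixed points there is $C>0$ such that $\ind_p P_p(X)<Cp$ for every prime $p$.
\end{thm}

It was asked in \cite[Problem 7.2]{TTY20} whether these indices can be unbounded. Shi and Tsukamoto proved that they can, and left the following stronger question open.

\begin{problem}[\cite{ST21}, \S1.2]\label{prob:linear}
Do there exist a dynamical system $(X,T)$ without fixed points and a constant $c>0$ with $\ind_p P_p(X)>cp$ for all large primes $p$?
\end{problem}

\subsection{Main result}

Equip the circle $\cS=\R/2\Z$ with the metric $\rho(x,y)=\min_{k\in\Z}|x-y-2k|$, and let $\sigma$ denote the shift, $(\sigma x)_n=x_{n+1}$. Consider the subsystems $\YY\subset\ZZ$ of $(\cS^\Z,\sigma)$ given by
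\begin{align*}
\YY&:=\left\{x\in\cS^\Z:\ \max\bigl(\rho(x_{n-1},x_n),\rho(x_n,x_{n+1})\bigr)=1\ \text{ for all } n\right\},\\
\ZZ&:=\left\{x\in\cS^\Z:\ \max\bigl(\rho(x_{n-1},x_n),\rho(x_n,x_{n+1})\bigr)\ge\tfrac12\ \text{ for all } n\right\}.
\end{align*}
Neither contains a constant sequence, so neither has a fixed point.

\begin{thm}\label{thm:main}
For every prime $p\ge5$,
\[
\coind_p P_p(\ZZ)\ \ge\ \coind_p P_p(\YY)\ \ge\ \frac{p-4}{3}.
\]
In particular, $\coind_p P_p(\ZZ)\to\infty$ as $p\to\infty$ through the primes.
\end{thm}

The last assertion is the main theorem of \cite{ST21}, where it is obtained without a rate. The inequality answers Problem \ref{prob:linear} positively. Together with Theorem \ref{thm:upper}, it shows that both the index and the coindex of $P_p(\ZZ)$ have order exactly $p$.

The argument of \cite{ST21} builds on \cite{Shi21}. It forms an inverse limit of joins of subshifts, applies Gutman's marker theorem for finite dimensional systems \cite{Gut15}, and returns to a finite stage through continuous sections of the bonding maps. We need none of these steps. We take a sphere of rapidly oscillating $p$-periodic real sequences, and show that each of them passes somewhere from a positive value to a negative one. Two such passages are never adjacent, so the average waiting time until a passage, read modulo $2$, is a point of $\YY$.

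The idea of averaging a waiting time comes from Lindenstrauss \cite[Lemma 3.3]{Lin99}. It was used in \cite[Lemma 5.3]{TTY20} to map systems with the marker property to $\YY$, and our formula \eqref{eq:map} is a periodic variant of it. The dimension of our sphere agrees with a theorem of Kozlov \cite{Koz99}: the complex of independent sets of a cycle of length $3k\pm1$ is homotopy equivalent to $S^{k-1}$. None of these results is used in the proof.

The bound passes to the other systems considered in \cite{ST21}. Let $\rho_N$ be the maximum metric on $\cS^N$, and let $\XX(\cS^N,1,\delta)$ consist of the $y\in(\cS^N)^\Z$ with $\rho_N(y_n,y_{n+1})\ge\delta$ for all $n$.

\begin{cor}
If $N\ge2$ and $0<\delta\le1$, then $\coind_p P_p\bigl(\XX(\cS^N,1,\delta)\bigr)\ge(p-4)/3$ for every prime $p\ge5$.
\end{cor}

\begin{proof}
Setting $y_n=(x_n,x_{n+1},0,\dots,0)$ defines an equivariant continuous map from $\YY$ to $\XX(\cS^N,1,\delta)$. Now apply Theorem \ref{thm:main}.
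\end{proof}

\section{Preliminaries}

From now on $p\ge5$ is prime, so $p=6m\pm1$ for some $m\ge1$. We identify $p$-periodic real sequences with vectors in $\R^{\Z_p}$, with inner product $\langle u,v\rangle=\sum_{n\in\Z_p}u_nv_n$.

\subsection{A sphere of oscillating sequences}

There are exactly $m$ integers $j$ with $p/3<j<p/2$. For each of them, let $V_j\subset\R^{\Z_p}$ be the plane spanned by
\[
\bigl(\cos(2\pi jn/p)\bigr)_n\quad\text{and}\quad\bigl(\sin(2\pi jn/p)\bigr)_n .
\]
These planes are mutually orthogonal, and $\sigma$ rotates $V_j$ through the angle $2\pi j/p\in(2\pi/3,\pi)$. Let $E\cong S^{2m-1}$ be the unit sphere of their direct sum.

The sphere $E$ is the join of the unit circles of the $V_j$. Triangulate each circle as a $p$-gon whose vertices form a $\sigma$-orbit. Then $\sigma$ acts simplicially on $E$ without fixed points, so $(E,\sigma)$ is an $E_{2m-1}\Z_p$-space.

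\subsection{Sign changes}

\begin{lem}\label{lem:sign}
For every $u\in E$ there is $n\in\Z_p$ with $u_n>0>u_{n+1}$.
\end{lem}

\begin{proof}
Write $u=\sum_j v_j$ with $v_j\in V_j$. Then
\[
\sum_{n\in\Z_p}u_nu_{n+1}=\langle u,\sigma u\rangle=\sum_j\cos(2\pi j/p)\,\|v_j\|^2<-\frac12 .
\]
Put $I=\{n\in\Z_p: u_nu_{n+1}<0\}$. If the lemma fails for $u$, then $u_n<0<u_{n+1}$ for all $n\in I$, so the pairs $\{n,n+1\}$ with $n\in I$ are disjoint. Hence
\[
\sum_{n\in\Z_p}u_nu_{n+1}\ \ge\ \sum_{n\in I}u_nu_{n+1}\ \ge\ -\frac12\sum_{n\in I}\left(u_n^2+u_{n+1}^2\right)\ \ge\ -\frac12,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $u\in E$ and $n\in\Z$, set
\[
w_n:=\max(u_n,0)\cdot\max(-u_{n+1},0),\qquad W:=w_0+\dots+w_{p-1}.
\]
By Lemma \ref{lem:sign}, $W>0$. So we can define a continuous map $F:E\to\cS^\Z$ by $F(u)=(x_n)_{n\in\Z}$, where
\begin{equation}\label{eq:map}
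x_n:=\frac1W\sum_{k=0}^{p-1}k\,w_{n+k}\pmod 2 .
\end{equation}
The sequence $(w_n)$ is $p$-periodic, hence so is $(x_n)$. Replacing $u$ by $\sigma u$ shifts $(w_n)$ and leaves $W$ unchanged, so $F$ is equivariant.

It remains to check that $F(u)\in\YY$. Since $w_{n+p}=w_n$, we have in $\cS$
\[
x_{n+1}-x_n=\frac1W\left(\sum_{k=1}^{p}(k-1)\,w_{n+k}-\sum_{k=0}^{p-1}k\,w_{n+k}\right)=\frac{p\,w_n}{W}-1 .
\]
Thus $\rho(x_n,x_{n+1})=1$ whenever $w_n=0$. Now fix any $n$. If $u_n\ge0$, then $w_{n-1}=0$ and so $\rho(x_{n-1},x_n)=1$. If $u_n\le0$, then $w_n=0$ and so $\rho(x_n,x_{n+1})=1$. Hence $F(u)\in\YY$.

Therefore $F$ maps the $E_{2m-1}\Z_p$-space $E$ equivariantly into $P_p(\YY)\subset P_p(\ZZ)$. As $m\ge(p-1)/6$, this gives
\[
\coind_p P_p(\ZZ)\ \ge\ \coind_p P_p(\YY)\ \ge\ 2m-1\ \ge\ \frac{p-4}{3},
\]
which proves the theorem. \qed

\end{document}
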